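\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ta}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\title{Inverting the Pieri formula\\
for Macdonald polynomials by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Lassalle--Schlosser recurrence, which inverts
the Pieri formula for Macdonald polynomials. The multiple sum to be evaluated
is a single determinant, and a telescoping sum shows that its columns are
linearly dependent. The same argument proves the general multidimensional
matrix inversion of these authors.
\end{abstract}

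\section{Introduction}

The search for explicit expansions of Macdonald polynomials~\cite{Ma} goes
back to a question of Hua~\cite{Hu} about their ancestors, the zonal
polynomials. Formulas were obtained by Kerov for hooks~\cite{Ke}, by Jing and
J\'ozefiak for two rows~\cite{JJ}, and by Lassalle for three rows~\cite{La}.

The general case was settled by Lassalle and Schlosser~\cite{LS}. Their main
theorem writes a Macdonald polynomial with $n+1$ rows as an explicit
combination of products of two others, having one row and $n$ rows
respectively. Its iteration generalizes the Jacobi--Trudi formula.

Two proofs of this theorem are known to us. The original one inverts an
infinite multidimensional matrix by the operator method of
Krattenthaler~\cite{Kr1,Kr2}, in the multivariate form due to
Schlosser~\cite{Sc1}, and specializes the result until it matches the Pieri
formula. A shorter one was found by Lassalle~\cite{La2}. He derives a
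recurrence for the unknown coefficients, and shows by a double induction that
it determines them. He then checks that the stated coefficients satisfy it,
through a limiting case of a functional equation obtained by applying two
Macdonald operators to the Cauchy kernel. We also mention that Rosengren and
Schlosser~\cite{RS} have given a quick interpolation proof of a related
inversion from~\cite{Sc1}, whose entries contain no determinant.

The purpose of this note is to show that the theorem can be verified
directly. We substitute the Pieri formula into the proposed expansion. All
factors linking two summation indices cancel, except the determinant, whose
$i$-th row involves only the $i$-th index. The multiple sum is therefore one
determinant of single sums. This determinant vanishes off the diagonal,
because an explicit combination of its columns telescopes to zero.

No operator, kernel identity, induction, limit or summation theorem is needed.
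The only result we quote is the formula being inverted, as it stands in
Macdonald's book. (The proof in~\cite{LS} starts from the same formula; the
one in~\cite{La2} uses its support, and the explicit coefficients for one box.)

The ingredients have precedents. The polynomials of degree $n+1$ with a fixed
constant term used below, and the first order recurrences attached to them,
occur in~\cite[Sec.~3]{LS}, where they serve to set up the operator method.
Summing a determinant row by row is a classical device, applied to multiple
basic hypergeometric series in~\cite{GK,Sc2}. Our contribution is to observe
that these two ideas together prove the theorem at once.

The plan is the following. Section~\ref{sectel} contains the telescoping
lemma. Section~\ref{secmacd} recalls the Pieri formula, and
Section~\ref{secmain} proves the theorem. Section~\ref{secext}, which is not
needed for this proof, gives two further applications. References to~\cite{LS}
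follow the numbering of its preprint version of February 2004.

\section{A telescoping lemma}\label{sectel}

We write $\mathsf Z$ for the integers and $\mathsf N$ for the nonnegative
integers, and we fix $n\ge1$.

\begin{Lemma}\label{lem}
Let $U\neq Y$ be two monic polynomials of degree $n+1$ over a field, with
$U(0)=Y(0)$. For $1\le i\le n$ let $a_i,c_i,F_i,G_i$ be sequences in this
field, indexed by $\mathsf Z$, such that $F_i(m)=0$ for $m\ll0$, $G_i(m)=0$
for $m\gg0$, and for all $m\in\mathsf Z$,
\begin{subequations}
\begin{align}
F_i(m)\,U(c_i(m))&=F_i(m-1)\,U(a_i(m)),\label{recF}\\
G_i(m)\,Y(a_i(m))&=G_i(m-1)\,Y(c_i(m-1)).\label{recG}
\end{align}
\end{subequations}
Then we have
\begin{equation}\label{van}
\sum_{\mathbf m\in\mathsf Z^n}\ \prod_{i=1}^nG_i(m_i)
\det_{1\le i,j\le n}\!\Big[F_i(m_i)\,c_i(m_i)^{n+1-j}
-F_i(m_i-1)\,a_i(m_i)^{n+1-j}\Big]=0.
\end{equation}
\end{Lemma}

\begin{proof}
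Define linear forms on polynomials $h(z)$ by the finite sums
\[L_i(h)=\sum_{m\in\mathsf Z}G_i(m)
\Big(F_i(m)\,h(c_i(m))-F_i(m-1)\,h(a_i(m))\Big).\]
Since a determinant is linear in each row, the left-hand side of \eqref{van}
is $\det[L_i(z^{n+1-j})]$. By \eqref{recF} every term of $L_i(U)$ is zero. By
\eqref{recG} the general term of $L_i(Y)$ is $T(m)-T(m-1)$, where
$T(m)=F_i(m)G_i(m)Y(c_i(m))$ has finite support. Hence $L_i(U-Y)=0$ for all
$i$. But $U-Y$ is a nonzero linear combination of $z^n,\ldots,z$, so the
columns of the determinant are linearly dependent.
\end{proof}

\section{Macdonald polynomials}\label{secmacd}

\subsection{Notation}

We follow~\cite[Ch.~VI]{Ma}. Let $q,t$ be indeterminates and
$Q_\la=Q_\la(q,t)$ the Macdonald symmetric function indexed by the partition
$\la$. As in~\cite[Remark~4.2]{LS}, we set $Q_\mu=0$ whenever the sequence of
integers $\mu$ is not a partition. In particular $Q_{(r)}=0$ for $r<0$. The
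sum of the entries of $\mu$ is denoted $|\mu|$.

We put $(z;q)_m=\prod_{s=0}^{m-1}(1-q^sz)$ for $m\in\mathsf N\cup\{\infty\}$,
and compute in the field $\mathsf Q(t)((q))$ of formal Laurent series in $q$.
For $z=q^at^b$ with $a\in\mathsf Z$ and $b\in\mathsf N$, define
\[w(z)=\frac{(qz;q)_\infty}{(tz;q)_\infty}.\]
The denominator is never zero, and $w(z)=0$ exactly when $z$ is a negative
power of $q$. In all cases we have
\begin{equation}\label{few}
(1-tz)\,w(z)=(1-qz)\,w(qz).
\end{equation}

\subsection{Pieri formula}

The following is~\cite[p.~340, Eq.~(6.24)(ii), and p.~342, Example~2(b)]{Ma},
where the function $1/w$ is called $f$.

\begin{Theorem}[Macdonald]\label{theopieri}
Let $\mu=(\mu_1,\ldots,\mu_n)$ be a partition and $r\in\mathsf N$. We have
$Q_{(r)}\,Q_\mu=\sum_\ka\psi_{\ka/\mu}\,Q_\ka$, summed over the partitions
$\ka=(\ka_1,\ldots,\ka_{n+1})$ such that $|\ka|=|\mu|+r$ and
\begin{equation}\label{inter}
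\ka_i\ge\mu_i\ge\ka_{i+1},\qquad1\le i\le n,
\end{equation}
with
\begin{equation}\label{psi}
\psi_{\ka/\mu}=\prod_{1\le i\le j\le n}
\frac{w(q^{\ka_i-\mu_j}t^{j-i})\;w(q^{\mu_i-\ka_{j+1}}t^{j-i})}
{w(q^{\mu_i-\mu_j}t^{j-i})\;w(q^{\ka_i-\ka_{j+1}}t^{j-i})}.
\end{equation}
\end{Theorem}

Zero parts are allowed, since the factors with $\mu_j=0$ are equal to $1$.

\section{Main result}\label{secmain}

Given indeterminates $u=(u_1,\ldots,u_n)$ and $\ta\in\mathsf N^n$, put
$v_k=q^{\ta_k}u_k$ and $\Delta(v)=\prod_{i<j}(v_i-v_j)$. The coefficients of
Lassalle and Schlosser are the rational functions
\begin{multline}\label{defC}
C_\ta(u)=\prod_{k=1}^n
t^{\ta_k}\,\frac{(q/t;q)_{\ta_k}}{(q;q)_{\ta_k}}\,
\frac{(qu_k;q)_{\ta_k}}{(qtu_k;q)_{\ta_k}}
\prod_{1\le i<j\le n}
\frac{(qu_i/tu_j;q)_{\ta_i}}{(qu_i/u_j;q)_{\ta_i}}\,
\frac{(tu_i/v_j;q)_{\ta_i}}{(u_i/v_j;q)_{\ta_i}}\\
\times\frac1{\Delta(v)}\,\det_{1\le i,j\le n}\!
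\left[v_i^{n-j}\left(1-t^{j-1}\,\frac{1-tv_i}{1-v_i}
\prod_{k=1}^n\frac{u_k-v_i}{tu_k-v_i}\right)\right].
\end{multline}
If $\ta_i=0$, the factor $u_i-v_i$ is identically zero and the $i$-th row
reduces to $(u_i^{n-j})_j$. This reduction is made before $u$ is specialized.
In particular $C_{(0,\ldots,0)}=1$.

\begin{Theorem}[{\cite[Th.~5.1]{LS}}]\label{theomain}
Let $\la=(\la_1,\ldots,\la_{n+1})$ be any partition of length at most $n+1$,
and $u_k=q^{\la_k-\la_{n+1}}t^{n-k}$ for $1\le k\le n+1$. Then
\begin{equation}\label{main}
Q_\la=\sum_{\ta\in\mathsf N^n}C_\ta(u_1,\ldots,u_n)\;
Q_{(\la_{n+1}-|\ta|)}\;Q_{(\la_1+\ta_1,\ldots,\la_n+\ta_n)}.
\end{equation}
\end{Theorem}

\begin{proof}
Write $\mu=(\la_1+\ta_1,\ldots,\la_n+\ta_n)$ and expand the right-hand side by
Theorem~\ref{theopieri}. Only partitions $\ka=(\ka_1,\ldots,\ka_{n+1})$ with
$|\ka|=|\la|$ occur, and the coefficient of $Q_\ka$ is
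\[S_\ka=\sum_\ta C_\ta(u)\,\psi_{\ka/\mu},\]
summed over the $\ta\in\mathsf N^n$ satisfying \eqref{inter}. Indeed
\eqref{inter} already implies that $\mu$ is a partition and that
$\la_{n+1}-|\ta|=|\ka|-|\mu|\ge0$. For $\ka=\la$ only $\ta=(0,\ldots,0)$
contributes, and each factor of \eqref{psi} is $1$. Thus $S_\la=1$.

We now fix $\ka\neq\la$ and prove that $S_\ka=0$. Put
$y_k=q^{\ka_k-\la_{n+1}}t^{n-k}$ and
\[U(z)=\prod_{k=1}^{n+1}(z-u_k),\qquad Y(z)=\prod_{k=1}^{n+1}(z-y_k).\]
We have $U(0)=Y(0)$ because $|\ka|=|\la|$. We have $U\neq Y$ because the power
of $t$ in a root determines its index. We shall apply Lemma~\ref{lem} with
$c_i(m)=q^mu_i$ and $a_i(m)=q^mu_i/t$.

\medskip\noindent\textit{Step 1: the coefficient $C_\ta$.}
Define $F_i(m)=0$ for $m<0$, and
\begin{equation}\label{defF}
F_i(m)=\prod_{s=1}^m\frac{U(q^su_i/t)}{U(q^su_i)}
=\prod_{k=1}^{n+1}\frac{(qu_i/tu_k;q)_m}{(qu_i/u_k;q)_m},\qquad m\ge0.
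\end{equation}
Then \eqref{recF} holds for all $m$, the case $m=0$ being $U(u_i)=0$. Let
\[D_\ta=\det_{1\le i,j\le n}\!
\Big[F_i(\ta_i)\,v_i^{n+1-j}-F_i(\ta_i-1)\,(v_i/t)^{n+1-j}\Big].\]
For $\ta_i>0$ we have $U(v_i/t)\neq0$, since $\mu_i>\la_{i+1}$. As
$u_{n+1}=1/t$, the $(i,j)$ entry in \eqref{defC} is then
$v_i^{n-j}\big(1-t^{j-n-1}U(v_i)/U(v_i/t)\big)$. Multiplied by
$v_iF_i(\ta_i)$, it becomes the $(i,j)$ entry of $D_\ta$. The latter is
clearly also true for $\ta_i=0$.

The factors $k\ge i$ of $F_i(\ta_i)$ in \eqref{defF} are visible on the first
line of \eqref{defC}. The others come from the last quotient on that line.
Indeed, with $E(z)=(tz;q)_\infty/(z;q)_\infty$, we have for $i<j$,
\[\frac{(tu_i/v_j;q)_{\ta_i}}{(u_i/v_j;q)_{\ta_i}}
=\frac{E(u_i/v_j)}{E(v_i/v_j)},\]
\[\frac{E(u_i/v_j)}{E(u_i/u_j)}
=\prod_{s=1}^{\ta_j}\frac{1-q^{-s}tu_i/u_j}{1-q^{-s}u_i/u_j}
=t^{\ta_j}\,\frac{(qu_j/tu_i;q)_{\ta_j}}{(qu_j/u_i;q)_{\ta_j}}.\]
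Hence the first line of \eqref{defC} equals
$\prod_it^{i\ta_i}F_i(\ta_i)\prod_{i<j}E(u_i/u_j)/E(v_i/v_j)$, and
\begin{equation}\label{C1}
C_\ta(u)=D_\ta\,\prod_{i=1}^n\frac{t^{i\ta_i}}{v_i}
\prod_{1\le i<j\le n}\frac{E(u_i/u_j)}{(v_i-v_j)\,E(v_i/v_j)}.
\end{equation}
Since $(1-z)E(z)=1/w(z)$, the last denominator is $-v_j/w(v_i/v_j)$. Therefore
\begin{equation}\label{C2}
C_\ta(u)=A\;D_\ta\,\prod_{i=1}^n(t/q)^{i\ta_i}
\prod_{1\le i<j\le n}w(v_i/v_j),
\end{equation}
where $A=\prod_iu_i^{-i}\prod_{i<j}\big({-E(u_i/u_j)}\big)$ does not depend
on $\ta$.

\medskip\noindent\textit{Step 2: the Pieri coefficient.}
The arguments of $w$ in \eqref{psi} are $y_i/v_j$ and $v_i/ty_{j+1}$ in the
numerator, and $v_i/v_j$ and $y_i/ty_{j+1}$ in the denominator. So the factors
$w(v_i/v_j)$ with $i<j$ cancel against those of \eqref{C2}, and we obtain
\begin{equation}\label{prod}
C_\ta(u)\,\psi_{\ka/\mu}=AB\;D_\ta\prod_{i=1}^nG_i(\ta_i).
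\end{equation}
Here $B=w(1)^{-n}\prod_{i\le j}w(y_i/ty_{j+1})^{-1}$ does not depend on $\ta$,
and for any $m\in\mathsf Z$ we have set, with $x=q^mu_i$,
\[G_i(m)=(t/q)^{im}\prod_{k=1}^iw(y_k/x)\prod_{k=i+1}^{n+1}w(x/ty_k).\]
All these arguments of $w$ carry a nonnegative power of $t$. Taking $z=y_k/x$
and $z=x/qty_k$ in \eqref{few} gives respectively
\begin{align*}
(t/q)\,(x/t-y_k)\,w(y_k/x)&=(x/q-y_k)\,w(qy_k/x),&&k\le i,\\
(x/t-y_k)\,w(x/ty_k)&=(x/q-y_k)\,w(x/qty_k),&&k>i.
\end{align*}
Multiplying these $n+1$ equations, we get
$G_i(m)\,Y(x/t)=G_i(m-1)\,Y(x/q)$, which is \eqref{recG}.

\medskip\noindent\textit{Step 3: summation.}
The factors $k=i$ and $k=i+1$ of $G_i(m)$ are $w(q^{\ka_i-\la_i-m})$ and
$w(q^{\la_i+m-\ka_{i+1}})$. Thus $G_i(m)=0$ unless
$\ka_i\ge\la_i+m\ge\ka_{i+1}$. Moreover $D_\ta$ has a zero row if some $\ta_i$
is negative. Consequently \eqref{prod} yields
\[S_\ka=AB\sum_{\ta\in\mathsf Z^n}D_\ta\prod_{i=1}^nG_i(\ta_i),\]
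which is zero by Lemma~\ref{lem}.
\end{proof}

\begin{Remark}
For $n=1$ the polynomial $U-Y$ is a multiple of $z$, and $S_\ka$ itself is a
telescoping sum. This case is the formula of Jing and J\'ozefiak~\cite{JJ}.
\end{Remark}

\section{Two further applications}\label{secext}

\subsection{The general matrix inversion}

Lemma~\ref{lem} also gives the inversion on which the proof in~\cite{LS} is
built. Let $b$ and $a_i(s),c_i(s)$ $(s\in\mathsf Z,\ 1\le i\le n)$ be
indeterminates. Order $\mathsf Z^n$ componentwise, and for
$\mathbf k\in\mathsf Z^n$ put
\[U_{\mathbf k}(z)=\Big(z-\frac b{c_1(k_1)\cdots c_n(k_n)}\Big)
\prod_{j=1}^n\big(z-c_j(k_j)\big).\]

\begin{Corollary}[{\cite[Th.~3.4]{LS}}]
The lower-triangular matrices with entries, for $\mathbf m\ge\mathbf l$ and
$\mathbf k\ge\mathbf m$ respectively,
\begin{multline*}
f_{\mathbf{ml}}=\prod_{i=1}^nc_i(l_i)^{-1}
\prod_{1\le i<j\le n}\big(c_i(l_i)-c_j(l_j)\big)^{-1}
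\prod_{i=1}^n\prod_{s=l_i+1}^{m_i}
\frac{U_{\mathbf l}(a_i(s))}{U_{\mathbf l}(c_i(s))}\\
\times\det_{1\le i,j\le n}\!\left[c_i(m_i)^{n+1-j}-a_i(m_i)^{n+1-j}\,
\frac{U_{\mathbf l}(c_i(m_i))}{U_{\mathbf l}(a_i(m_i))}\right],
\end{multline*}
\[g_{\mathbf{km}}=\prod_{i=1}^n\prod_{s=m_i+1}^{k_i}
\frac{U_{\mathbf k}(a_i(s))}{U_{\mathbf k}(c_i(s-1))},\]
are mutually inverse.
\end{Corollary}

\begin{proof}
Both matrices have diagonal entries $1$, the first by the Vandermonde
determinant. For $\mathbf k\neq\mathbf l$ take $U=U_{\mathbf l}$ and
$Y=U_{\mathbf k}$, which share the constant term $(-1)^{n+1}b$. Let $F_i(m)$
be the product over $s$ in $f_{\mathbf{ml}}$, taken at $m_i=m\ge l_i$, and let
$G_i(m)$ be the product over $s$ in $g_{\mathbf{km}}$, taken at
$m_i=m\le k_i$. Extend both sequences by zero. Since
$U(c_i(l_i))=Y(c_i(k_i))=0$, relations \eqref{recF} and \eqref{recG} hold for
all $m$. Then \eqref{van} states that
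$\sum_{\mathbf m}g_{\mathbf{km}}f_{\mathbf{ml}}=0$.
\end{proof}

\subsection{Extension to multi-integers}

The following fact is observed in~\cite[Sec.~11.1]{LS}. It allows
\eqref{main} to be iterated without checking that the intermediate indices are
partitions.

\begin{Corollary}
If $\la\in\mathsf Z^{n+1}$ is not a partition, the coefficients $C_\ta$ are
still finite at $u_k=q^{\la_k-\la_{n+1}}t^{n-k}$, and the right-hand side of
\eqref{main} is zero.
\end{Corollary}

\begin{proof}
The derivation of \eqref{C1} is valid for indeterminate $u_1,\ldots,u_n$ and
$u_{n+1}=1/t$, the quotients $E(u_i/u_j)/E(v_i/v_j)$ being finite products.
Apart from monomials, its denominators are products of factors $1-q^s$ with
$s\ge1$, $1-q^su_i/u_k$ with $i\neq k$, and $1-q^stu_i/u_j$ with $i<j$. None of
them vanishes at the given point, so \eqref{C1} gives the value of $C_\ta$
there. The rest of the proof that $S_\ka=0$ does not use that $\la$ is a
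partition, and now every partition $\ka$ differs from $\la$.
\end{proof}

\end{document}
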